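# The equivariant group-completion theorem for an arbitrary representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group, $V$ a real representation, and $A$ an $E_V$-algebra in $G$-spaces. We express $\Omega^VB^VA$ as a bar construction involving only $A$ and ordinary group completions of monoids. The representation need not contain a trivial summand, so $A^G$ need not have a multiplication. We deduce a McDuff–Segal localisation theorem, and give a necessary and sufficient condition for it to hold in all $RO(G)$-graded homology theories. This extends Hilman's theorem for equivariant $E_\infty$-monoids and Moi's theorem for the sign representation of $C_2$.

## 1. Introduction

Throughout, $G$ is a finite group and $V\neq0$ is a finite-dimensional orthogonal representation with unit sphere $S(V)$. We work in $\infty$-categories. All $G$-spaces and $G$-spectra are genuine, and "monoid" means $E_1$-monoid.

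For a monoid $R$, write $R^{\rm gp}=\Omega BR$ and $X\otimes_RY=B(X,R,Y)$. In $G$-spaces, both constructions commute with fixed points. Put $\mathbb S[X]=\Sigma^\infty_GX_+$ and $E^G_\star(X)=\pi^G_\star(E\wedge X_+)$, with $\star\in RO(G)$. For an algebra $A$ over the little $V$-discs operad $E_V$, we study the unit map
$$A\longrightarrow \widehat A:=\Omega^VB^VA .$$

### Previous results

* Hilman [Hi, Theorem 3.3] proved that, for an $E_\infty$-monoid $M$ in $G$-spaces, $\mathbb S[\Omega BM]$ is the universal localisation of $\mathbb S[M]$ at all the $\pi_0M^H$. If $M$ is a $G$-$E_\infty$-monoid, so that it has all transfers, he proved that
$$\mathbb S[\Omega BM]\simeq(\pi_0M^G)^{-1}\mathbb S[M].\tag{1}$$
He also gave a weaker sufficient condition for (1), called torsion-extension.
* Guillou and May [GM, Theorem 1.14], building on Hauschild [Ha] and Rourke–Sanderson [RS], treated the case $V^G\ne0$. There $\widehat A^H\simeq(A^H)^{\rm gp}$ for all $H$, so the classical theorems [MS, RW] can be applied to each fixed-point space.
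* Moi [Mo] treated the sign representation of $C_2$, using monoids $M$ with anti-involution. If $\pi_0M$ is central in $H_*(M)$, he showed that $H_*(\widehat M^{C_2})\cong(\pi_0M)^{-1}H_*(M^{C_2})$.
* Juran [J] proved the recognition principle for every $V$. It says that $A\to\widehat A$ is the initial map to an algebra whose $H$-fixed points are grouplike whenever $V^H\neq0$.

When $V^H=0$, the space $A^H$ is not a monoid, and the recognition principle does not give the homology of $\widehat A^H$. Apart from Moi's case, I know of no earlier localisation theorem in this situation.

### New results

Call a finite $G$-invariant subset $T\subset S(V)$ **full** if it meets every component of $S(V^K)$, for every $K\le G$. Such sets exist; fix one. The $G$-space
$$R=R_A=\operatorname{Map}(T,A)$$
is a monoid whose factor at $x\in T$ is multiplied in the direction $x$. It acts on $A$ by adding labelled discs far from the origin, in the directions $T$. Section 3 gives the precise construction. For $H\le G$ we have
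$$R^H\simeq\prod_{[x]\in T/H}A^{H_x},\qquad \pi_H:=\pi_0R^H=\prod_{[x]\in T/H}\pi_0A^{H_x}.$$

**Theorem A.** *For every $V$ and every $E_V$-algebra $A$, there is a natural equivalence of $G$-spaces under $A$*
$$R^{\rm gp}\otimes_RA\xrightarrow{\ \simeq\ }\Omega^VB^VA .$$
*In particular, for each $H\le G$ there is a fibre sequence*
$$(\Omega^VB^VA)^H\longrightarrow B(*,R^H,A^H)\longrightarrow\prod_{[x]\in T/H}B(A^{H_x}).$$
*Moreover, $\mathbb S[\widehat A]$ is the initial $\mathbb S[R]$-module under $\mathbb S[A]$ on which $\pi_H$ acts by $H$-equivalences for every $H$.*

The homological statements use the classical centrality hypothesis, only where it is not automatic.

> **(Z)** If $\dim V^K=1$, then $\pi_0A^K$ is central in the Pontryagin ring $H_*(A^K;\mathbb Z)$.

This is vacuous when $V$ is complex, for example. Some hypothesis is needed already for $G=1$ and $V=\mathbb R$, since every connected homotopy type is the classifying space of a discrete monoid [Mc].

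Under (Z), each $\pi_H$ is commutative. Call a sequence $r_1,r_2,\dots$ in a commutative monoid **cofinal** if, for each $n$, every element divides some $r_{n+1}\cdots r_{n+k}$. Such sequences exist in countable monoids. A map is **acyclic** if it is a homology isomorphism for every local system on its target.

**Theorem B.** *Assume (Z), and let $H\le G$.*

1. *For every spectrum $h$, the map $\pi_H^{-1}h_*(A^H)\to h_*(\widehat A^H)$ is an isomorphism.*
2. *Suppose that $A^K$ is homotopy commutative whenever $\dim V^K=1$. For every cofinal sequence in $\pi_H$, the map*
$$\operatorname{colim}\big(A^H\xrightarrow{r_1}A^H\xrightarrow{r_2}\cdots\big)\longrightarrow\widehat A^H$$
*is acyclic.*

**Theorem C.** *Assume (Z). The following are equivalent.*

* *(a) For every $G$-spectrum $E$, the map $\pi_G^{-1}E^G_\star(A)\to E^G_\star(\Omega^VB^VA)$ is an isomorphism.*
* *(b) This map is an isomorphism for the sphere spectrum in degree $0$.*
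* *(c) Whenever $V^K\ne0$, every element of $\pi_0A^K$ divides the restriction of an element of $\pi_0A^G$.*

*They hold for every $A$ satisfying (Z) if and only if each subgroup $K$ with $V^K\neq0$ is the stabiliser of a nonzero vector.*

The condition on $V$ holds if $G$ acts freely on $S(V)$, or if $V$ contains the reduced regular representation.

**Corollary D.** *Let $M$ be a $G$-$E_\infty$-monoid. Let $\Sigma_V\subset\pi_0M^G$ be the submonoid generated by the transfers from all $K$ with $V^K\neq0$. For every $G$-spectrum $E$,*
$$E^G_\star(\Omega^VB^VM)\cong\Sigma_V^{-1}E^G_\star(M).$$

Hilman's formula (1) is the case $V=\mathbb R$ of Corollary D. The theorems also improve (1) when $V$ has a trivial summand.

* If $\dim V^G\ge2$, we can take $T$ to be a point, so that $R=A$. Thus (1) holds for every $E_{\rho\oplus\mathbb R}$-algebra, where $\rho$ is the regular representation.
* For $V=\mathbb R^2$, Theorem C determines exactly which $E_\infty$-monoids in $G$-spaces satisfy (1). Since (c) implies Hilman's torsion-extension condition, his sufficient condition is also necessary.

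For an example with $V^G=0$, let $G\ne1$ act freely on $S(V)$, such as $C_n$ acting on $\mathbb C$. One free orbit is full, and Theorem A reads
$$(\Omega^VB^VA)^G\simeq(A^e)^{\rm gp}\otimes_{A^e}A^G .$$
If $\dim V\geq 2$, then $E^G_\star(\Omega^VB^VA)\cong(\pi_0A^e)^{-1}E^G_\star(A)$ for all $A$ and $E$.

### Method

We first prove Theorem A with the larger monoid $\int_{V\smallsetminus0}A$ in place of $R$. The use of this monoid, and the treatment of the origin for free algebras, follow Juran [J].

We then replace it by $R$. The key point is that, as an $R$-bimodule, it is a colimit of copies of $R$. This step is related to Miller's nonequivariant theorem on stabilised factorization homology [Mi], but it needs no commutativity.

## 2. Background

### Monoids

A map $R\to R'$ of monoids in spaces is a *group completion* if $R'$ is grouplike and $BR\to BR'$ is an equivalence. An action of $R$ is *invertible* if every point acts by an equivalence.

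The groupoid $BR$ is the localisation of the one-object category $R$. Hence invertible actions, on spaces or on spectra, are the same as $R^{\rm gp}$-actions, and extension of scalars is the reflection onto them. An invertible action on a space $X$ gives a fibre sequence
$$X\longrightarrow *\otimes_RX\longrightarrow BR.\tag{2}$$
So a map of invertible $R$-spaces is an equivalence if it is one on homotopy orbits. The same holds for right actions. The homotopy orbits of $R$ acting on $R^{\rm gp}$ are contractible.

We use two classical theorems.

* **(MS)** [MS, Proposition 1]. If $\pi_0R$ is central in $H_*(R;\mathbb Z)$, then $(\pi_0R)^{-1}H_*(R)\cong H_*(R^{\rm gp})$.
* **(RW)** [RW, Theorem 1.1]. If $R$ is homotopy commutative, the map $\operatorname{tel}R\to\operatorname{tel}R^{\rm gp}\simeq R^{\rm gp}$ of telescopes along a cofinal sequence is acyclic.

### Factorization homology

We use the model of [Ho, HKZ, J]. An $E_V$-algebra is a $G$-symmetric monoidal functor from $V$-framed discs to $G$-spaces. The $V$-framed $G$-discs are the manifolds $S\times V$, for finite $G$-sets $S$. Every invariant open subset of $V$ is a $V$-framed manifold. We need the following known facts.

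**(F1)** [Ho, §4]. Left Kan extension extends $A$, naturally, to a $G$-symmetric monoidal functor $M\mapsto\int_MA$ on $V$-framed manifolds. It takes disjoint unions to products and induction to coinduction, and it commutes with restriction to subgroups. On fixed points the Kan extension formula is
$$F_A(M):=\Big(\int_MA\Big)^G\simeq\operatorname*{colim}_{S\times V\to M}\operatorname{Map}_G(S,A).$$

**(F2)** [Ho, §3.8]; see also [Z]. Evaluation at the centres is an equivalence from the space of framed equivariant embeddings $S\times V\to M$ to the space $\operatorname{Emb}_G(S,M)$ of equivariant injections.

**(F3)** [J, §2.1]. The forgetful functor from $E_V$-algebras to unbased $G$-spaces is monadic and preserves geometric realisations. In particular, every algebra is a realisation of free algebras $\mathbb FX$. Free algebras are computed by left Kan extension from the $G$-groupoid of finite $G$-sets.

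By transitivity of Kan extensions and (F2), $F_{\mathbb FX}(M)$ is therefore the space of finite invariant subsets of $M$ with an equivariant labelling by $X$. This description is compatible with embeddings and disjoint unions.

**(F4)** [J; CW, Lemma 5.4]. The functor $\Omega^V$ from based $G$-spaces to $E_V$-algebras has a left adjoint $B^V$. Call $Y$ *$V$-connective* if $Y^K$ is $(\dim V^K-1)$-connected for every $K$. Then $\Omega^V$ preserves geometric realisations of $V$-connective spaces.

**(F5)** [Ha; RS; GM, Theorem 1.11]. If $V^K\neq0$, then $(\mathbb FX)^K\to(\Omega^V\Sigma^VX_+)^K$ is a group completion. The multiplication is taken in the direction of any unit vector of $V^K$.

**(F6)** [HKZ, Theorem 4.0.1]. If $Y$ is $V$-connective, the natural map $\int_M\Omega^VY\to\operatorname{Map}_*(M^+,Y)$ is an equivalence. Under it, embeddings act through collapse maps and disjoint unions correspond to wedges.

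**Lemma 2.1.** *The functors $A\mapsto F_A(M)$ and $A\mapsto\widehat A$ preserve geometric realisations, and the latter commutes with restriction to subgroups. The space $B^VA$ is $V$-connective. If $V^K\ne0$, then $A^K\to\widehat A^K$ is a group completion.*

*Proof.* The claim for $F_A(M)$ follows from (F1), because $\operatorname{Map}_G(S,A)$ is a finite product of fixed-point spaces.

By adjunction, $B^V\mathbb FX\simeq\Sigma^VX_+$, which is $V$-connective. Hence so is every $B^VA$, and (F4) shows that $A\mapsto\widehat A$ preserves realisations.

Finally, consider the natural maps $B^V\operatorname{res}A\to\operatorname{res}B^VA$ and $B(A^K)\to B(\widehat A^K)$. They are equivalences on free algebras, by (F3) and (F5). Their sources and targets preserve realisations, so they are always equivalences. The monoid $\widehat A^K$ is a loop space, hence grouplike. ∎

The next lemma is a standard form of descent for factorization homology.

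**Lemma 2.2.** *Let $p\mapsto M_p$ be an order-preserving map from a poset $P$ to the invariant open subsets of a $V$-framed manifold $M$. Suppose that $\{p:S\subset M_p\}$ is cofiltered for every finite invariant $S\subset M$. Then $\operatorname{colim}_pF_A(M_p)\simeq F_A(M)$.*

*Proof.* By (F1), $F_A(M)$ is a colimit over $G$-discs, weighted by the presheaf of framed embeddings into $M$. Weighted colimits preserve colimits in the weight. By (F2), it suffices to show that
$$\operatorname{colim}_p\operatorname{Emb}_G(S,M_p)\longrightarrow\operatorname{Emb}_G(S,M)$$
is an equivalence for each finite $G$-set $S$. The spaces on the left are open subsets of the space on the right. For each point, the indices of those containing it form a cofiltered, hence weakly contractible, poset. This is the hypothesis of the Seifert–van Kampen theorem [L, Theorem A.3.1], which gives the equivalence. ∎

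## 3. Monoids on cones

Put $N=S(V)$. For an invariant open subset $W\subset N$, let $cW=\{tw:t>0,\ w\in W\}$.

Apply increasing embeddings of disjoint copies of $(0,\infty)$ into $(0,\infty)$ to the radial coordinate. This makes $cW$ a monoid in $V$-framed $G$-manifolds under disjoint union. Using in addition one copy of $[0,\infty)$, embedded linearly near $0$, makes $V$ a left module over $cW$. The action shrinks $V$ to a ball and places $cW$ outside it.

These embeddings are coherently framed. Indeed, the derivative of $tw\mapsto\phi(t)w$ is a positive scalar on each of $\mathbb Rw$ and $w^\perp$. Its powers with exponent in $[0,1]$ give a framing homotopy that is compatible with composition.

We obtain a monoid $\int_{cW}A$ in $G$-spaces acting on $A=\int_VA$, naturally in $W$ and $A$. Write
$$U_A(W)=F_A(cW),\qquad U_A=U_A(N).$$
By a *cap* we mean an open round disc in $N$ of radius less than $\pi/2$. If $\dim V=1$, a cap is a point. Two properties follow from (F1).

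**(C1)** $U_A(W\sqcup W')\simeq U_A(W)\times U_A(W')$ as monoids. The inclusions of $W$ and $W'$ induce the inclusions of the factors.

**(C2)** Let $W$ be an invariant finite disjoint union of caps, with set of centres $S$. Then $\int_{cW}A\simeq\operatorname{Map}(S,A)$, and
$$U_A(W)\simeq\prod_{[x]\in S/G}A^{G_x}$$
as monoids, the factor at $x$ being multiplied in the direction $x$. Shrinking the caps induces an equivalence.

To see (C2), identify the cone on a cap about $x$ with $x^\perp\times\mathbb Rx=V$, sending the radial coordinate to the second factor. This can be done $G_x$-equivariantly and compatibly with framings, since the cap contracts equivariantly to $x$.

By (C2) and Lemma 2.1, $U_A(W)\to U_{\widehat A}(W)$ is a group completion whenever $W$ is such a union of caps.

Let $W_t$ be the open $t$-neighbourhood of $T$ in $N$. Choose a small $\varepsilon>0$ such that the closed caps of radius $2\varepsilon$ about the points of $T$ are disjoint. The monoid of the introduction is
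$$R_A:=\int_{cW_\varepsilon}A .$$
Applying the preceding observation to all subgroups gives $R_A^{\rm gp}\simeq R_{\widehat A}$. The map in Theorem A is the action map $R_{\widehat A}\otimes_{R_A}A\to\widehat A$.

## 4. Proof of Theorem A

### 4.1. Inverting the whole punctured representation

**Proposition 4.1.** *The map $U_A\to U_{\widehat A}$ is a group completion.*

*Proof.* By (F6), $U_{\widehat A}\simeq\Omega\operatorname{Map}_G(N,B^VA)$, with multiplication given by concatenation in the radial coordinate. So it is grouplike.

Let $P$ be the poset of invariant finite disjoint unions of caps. The members of $P$ containing a given finite invariant subset of $N$ form a cofiltered poset, because all sufficiently small metric neighbourhoods of that subset belong to $P$. Apply Lemma 2.2 to the subsets $(cW)^{\sqcup n}\subset(cN)^{\sqcup n}$. It gives
$$\operatorname*{colim}_{W\in P}U_A(W)^n\simeq U_A^n\qquad(n\geq0).$$
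Realising the bar constructions, we get $\operatorname{colim}_WBU_A(W)\simeq BU_A$, and likewise for $\widehat A$. Each map $BU_A(W)\to BU_{\widehat A}(W)$ is an equivalence by Section 3. ∎

**Proposition 4.2.** *The action map $U_{\widehat A}\otimes_{U_A}A^G\to\widehat A^G$ is an equivalence.*

*Proof. Case 1: $V^G=0$.* Both sides preserve geometric realisations in $A$, by Lemma 2.1. We may therefore assume that $A=\mathbb FX$.

Define $s\colon X^G_+\to A^G$ by sending the base point to the empty configuration, and $z\in X^G$ to the origin labelled by $z$. The origin is the only fixed point of $V$, so whether an invariant configuration contains it is a locally constant condition. Also, the outer shell is equivariantly isotopy equivalent to $V\smallsetminus0$. By (F3), the map
$$U_A\times X_+^G\longrightarrow A^G,\qquad(u,z)\mapsto u\cdot s(z)$$
is therefore an equivalence. Thus $A^G$ is the free $U_A$-space on $X^G_+$. It remains to show that the corresponding map
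$$\mu\colon U_{\widehat A}\times X^G_+\longrightarrow\widehat A^G$$
is an equivalence.

Put $Y=\Sigma^VX_+$. Then $\widehat A=\Omega^VY$ and $Y^G=X^G_+$. The cofibre sequence $N_+\to S^0\to S^V$ gives a fibre sequence
$$\widehat A^G\xrightarrow{\ \mathrm{ev}_0\ }Y^G\longrightarrow\operatorname{Map}_G(N,Y).$$
By (F6), the action of $U_{\widehat A}\simeq\Omega\operatorname{Map}_G(N,Y)$ on $\widehat A^G$ is induced by the map $S^V\to\Sigma N_+\vee S^V$ that collapses a sphere about the origin. This is the coaction of the cofibre sequence. So the action is the usual one of the loop space of the base on the homotopy fibre, and $\mathrm{ev}_0$ is a principal fibration for it.

The composite $X^G_+\to A^G\to\widehat A^G$ is the unit of the suspension–loop adjunction, so it is a section of $\mathrm{ev}_0$. Hence $\mu$ is a map over $Y^G$ that is an equivalence on each fibre. It is therefore an equivalence.

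*Case 2: $V^G\neq0$.* By (2), it suffices to prove that
$$*\otimes_{U_A}A^G\longrightarrow *\otimes_{U_{\widehat A}}\widehat A^G$$
is an equivalence. Fix $x_0\in N^G$, and let $P_0=\{W\in P:x_0\in W\}$. Applying Lemma 2.2 to $(cW)^{\sqcup n}\sqcup V\subset(cN)^{\sqcup n}\sqcup V$ and realising gives
$$*\otimes_{U_A}A^G\simeq\operatorname*{colim}_{W\in P_0}\ *\otimes_{U_A(W)}A^G,$$
and likewise for $\widehat A$. So we may treat one $W$ at a time.

Write $W=D\sqcup W'$, where $D$ is the cap containing $x_0$. This cap is invariant, so $cD\cong V$. The map $U_A(D)\to A^G$, $u\mapsto u\cdot1$, is induced by a framed embedding $cD\to V$. It is an equivalence by (F2), because $V^G$ is contractible. Hence $*\otimes_{U_A(D)}A^G$ is contractible. By (C1), the projection
$$*\otimes_{U_A(W)}A^G\simeq *\otimes_{U_A(W')}\big(*\otimes_{U_A(D)}A^G\big)\longrightarrow BU_A(W')$$
is an equivalence, naturally in $A$. Finally, $BU_A(W')\to BU_{\widehat A}(W')$ is an equivalence by Section 3. ∎

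### 4.2. Finitely many directions suffice

**Lemma 4.3.** *Every $x\in N$ can be joined to $W_\varepsilon$ by a path in $N$ along which the stabiliser is constant.*

*Proof.* Let $K=G_x$. The set $O$ of nonzero vectors with stabiliser exactly $K$ is the complement in $V^K$ of the subspaces $0$ and $V^L$, for $L\supsetneq K$. None of these contains $x$. Those of codimension one in $V^K$ form a hyperplane arrangement, possibly empty. Let $C$ be its open chamber containing $x$.

The other subspaces have codimension at least two. So $C\cap O$ is a path-connected cone that is dense in $\overline C$. It therefore suffices to show that $\overline C$ meets $T$.

Choose a unit vector $y\in\overline C$ whose stabiliser $L$ is maximal among such vectors. Let $Z$ be the component of $y$ in $S(V^L)$. If $z\in Z\cap\overline C$, then $G_z=L$ by maximality. Every hyperplane of the arrangement through $z$ thus has the form $V^{L'}$ with $L'\le L$, and so contains $V^L$. It follows that a neighbourhood of $z$ in $Z$ lies in $\overline C$.

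So $Z\cap\overline C$ is open, closed and nonempty in $Z$, which gives $Z\subset\overline C$. Since $T$ is full, it meets $Z$. ∎

**Lemma 4.4.** *The map $R_A^G=U_A(W_\varepsilon)\to U_A$ is surjective on $\pi_0$.*

*Proof.* By (F1), every component of $U_A$ meets the image of $F_A(S\times V)$ under some framed embedding $S\times V\to cN$. By (F2), it suffices to move its configuration of centres into $cW_\varepsilon$ through equivariant injections.

First perturb the radii so that distinct orbits lie on distinct spheres about the origin. Then move each orbit within its own sphere, using Lemma 4.3 for one point of the orbit and extending equivariantly. Points of one orbit do not collide because the stabiliser is constant. Points of distinct orbits do not collide because their radii differ. ∎

**Lemma 4.5.** *As an $R_A^G$-bimodule, $U_A$ is a colimit of bimodules of the form $R_A^G\times Y$, with both actions on the first factor.*

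*Proof.* Consider the poset of nonempty finite subsets $J\subset(\varepsilon,2\varepsilon)$, ordered by reverse inclusion. Put
$$N_J=\{y\in N:\operatorname{dist}(y,T)\notin J\}.$$
A given finite subset of $cN$ lies in $cN_J$ exactly when $J$ avoids certain finitely many numbers. Such $J$ exist and are closed under union, so they form a cofiltered poset. Lemma 2.2 gives
$$\operatorname{colim}_JU_A(N_J)\simeq U_A$$
on underlying spaces.

Each $N_J$ contains $W_\varepsilon$. So this cocone consists of monoids under $R_A^G$, and in particular of bimodules. Colimits of bimodules are computed on underlying spaces, so it is a colimit of bimodules.

Finally, $N_J=W_{\min J}\sqcup N_J'$ for an invariant open set $N'_J$. By (C1) and (C2), $U_A(N_J)\simeq R_A^G\times U_A(N'_J)$ as monoids under $R_A^G$. ∎

**Proposition 4.6.** *The map $R^G_{\widehat A}\otimes_{R_A^G}U_A\to U_{\widehat A}$ is an equivalence of right $U_A$-spaces.*

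*Proof.* Write $Q=R_A^G$, so that the source is $X=Q^{\rm gp}\otimes_QU_A$. By Lemma 4.5, $X$ is a colimit of right $Q$-spaces of the form $Q^{\rm gp}\times Y$. Hence the right action of $Q$ on $X$ is invertible. By Lemma 4.4, the right action of $U_A$ on $X$ is invertible as well.

We finish as McDuff and Segal do. The homotopy orbits
$$X\otimes_{U_A}*\simeq Q^{\rm gp}\otimes_Q*$$
are contractible. By Proposition 4.1, $U_{\widehat A}$ is also an invertible right $U_A$-space with contractible homotopy orbits. The map is an equivalence by (2). ∎

### 4.3. End of the proof

Propositions 4.6 and 4.2 factor the action map on $G$-fixed points into equivalences:
$$R^G_{\widehat A}\otimes_{R_A^G}A^G\simeq\big(R^G_{\widehat A}\otimes_{R_A^G}U_A\big)\otimes_{U_A}A^G\xrightarrow{\simeq}U_{\widehat A}\otimes_{U_A}A^G\xrightarrow{\simeq}\widehat A^G.$$
A full set for $G$ is full for every subgroup $H$, and all the constructions commute with restriction. So the same holds on $H$-fixed points. This proves the equivalence in Theorem A. The fibre sequence is (2) for the $(R^H)^{\rm gp}$-space $(R^H)^{\rm gp}\otimes_{R^H}A^H$.

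The functor $\mathbb S[-]$ is symmetric monoidal and preserves colimits. Hence
$$\mathbb S[\widehat A]\simeq\mathbb S[R^{\rm gp}]\otimes_{\mathbb S[R]}\mathbb S[A].$$
Call an $\mathbb S[R]$-module *local* if $\pi_H$ acts on it by $H$-equivalences for every $H$. Every $\mathbb S[R^{\rm gp}]$-module is local.

If $L$ is local, then the unit $L\to\mathbb S[R^{\rm gp}]\otimes_{\mathbb S[R]}L$ is an equivalence. Indeed, on geometric $H$-fixed points it is the corresponding unit for the invertible action of $R^H$ on $\Phi^HL$. Restriction of scalars is conservative, so the triangle identity shows that the counit is an equivalence too. Thus extension of scalars is the reflection onto local modules. This proves the last assertion. ∎

## 5. Proof of Theorem B

Write $Q=R^H=\prod A^{H_x}$. By Theorem A, the map $A^H\to\widehat A^H$ is the realisation of the map of simplicial left $Q$-spaces
$$Q\times Q^\bullet\times A^H\longrightarrow Q^{\rm gp}\times Q^\bullet\times A^H.\tag{3}$$

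(1) Each factor $A^{H_x}$ satisfies the hypothesis of (MS). If $\dim V^{H_x}=1$ this is (Z), and otherwise the factor is an $E_2$-space. By the Künneth theorem and exactness of localisation,
$$\pi_H^{-1}H_*(Q\times Y)\longrightarrow H_*(Q^{\rm gp}\times Y)$$
is an isomorphism for every space $Y$.

The commutative monoid $\pi_H$ acts on the skeletal homology spectral sequences of both sides of (3), and it acts invertibly on the target. Localise these first-quadrant spectral sequences. The map becomes an isomorphism on $E^1$, and so
$$\pi_H^{-1}H_*(A^H;\mathbb Z)\cong H_*(\widehat A^H;\mathbb Z).$$

Localising the universal coefficient sequence and the Atiyah–Hirzebruch spectral sequence gives the claim when $h$ is the sphere spectrum. Both sides of the claim are homological functors of $h$ that preserve sums. It therefore holds for every $h$.

(2) Now $Q$ is homotopy commutative. Take telescopes along the left action in (3). This identifies the map $\operatorname{tel}A^H\to\operatorname{tel}\widehat A^H\simeq\widehat A^H$ with the realisation of
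$$\operatorname{tel}Q\times Q^\bullet\times A^H\longrightarrow\operatorname{tel}Q^{\rm gp}\times Q^\bullet\times A^H.$$
By (RW), this is acyclic in each simplicial degree. A local system on the realisation of the target pulls back to every degree. Comparing the skeletal spectral sequences with these coefficients shows that the realisation is acyclic. ∎

## 6. Proofs of Theorem C and Corollary D

Assume (Z). If $V^K\ne0$, the monoid $\pi_0A^K$ is commutative and does not depend on the direction of multiplication.

For such a $K$, choose $x\in T$ fixed by $K$. Given $a\in\pi_0A^K$, let $a_x\in\pi_K$ have component $a$ at $x$ and component $1$ elsewhere. It acts by placing a disc labelled $a$ on the ray through $x$. So $a_x\cdot b=ab$ for all $b\in\pi_0A^K$. Since $\pi_K$ is commutative,
$$r\cdot a=r\cdot(a_x\cdot1)=a_x\cdot(r\cdot 1)=a\,(r\cdot1)\qquad(r\in\pi_K).\tag{4}$$

**(c) implies (a).** Let $H\le G$, $x\in T$ and $a\in\pi_0A^{H_x}$. By (c), $a$ divides the restriction of some $m\in\pi_0A^G$. The constant map $T\to A$ with value $m$ defines an element of $\pi_G$. Its restriction to $\pi_H$ is divisible by the element supported on the orbit $Hx$ with value $a$.

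Elements of this last kind generate $\pi_H$. So every element of $\pi_H$ divides the restriction of an element of $\pi_G$. Inverting $\pi_G$ and inverting $\pi_H$ therefore have the same effect on any $\pi_H$-module.

The $G$-spectra $E$ for which
$$\pi_G^{-1}E^G_*(A)\longrightarrow E^G_*(\widehat A)$$
is an isomorphism in all integer degrees form a localising subcategory. Let $\mathcal P_H$ be the family of proper subgroups of $H$, and put $E_H=G_+\wedge_H\Sigma^\infty\widetilde E\mathcal P_H$. The Wirthmüller isomorphism and the formula for geometric fixed points of suspension spectra [LMS] give
$$(E_H)^G_*(X)\cong\pi_*^s(X^H_+),$$
naturally in the $G$-space $X$. By Theorem B(1) and the previous paragraph, each $E_H$ lies in the subcategory.

The fibre of $\mathbb S[G/H]\to E_H$ is built from cells $G/K$ with $K\subsetneq H$. By induction on $|H|$, the subcategory contains every $\mathbb S[G/H]$, and hence every $G$-spectrum. Replacing $E$ by its suspensions by virtual representations gives (a).

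**(a) implies (b).** This is a special case.

**(b) implies (c).** The tom Dieck splitting [LMS, Chapter V] gives a natural isomorphism
$$\pi_0^G\mathbb S[X]\cong\bigoplus_{(K)}\mathbb Z\big[\pi_0(X^K)/N_GK\big].$$
Localisation is a filtered colimit, so it commutes with orbit sets and free abelian groups. Thus (b) says that each $N_GK$-equivariant map
$$\lambda\colon\pi_G^{-1}\pi_0A^K\longrightarrow\pi_0\widehat A^K$$
is a bijection on orbits. In particular, $\lambda$ is surjective. Since the element $1$ is fixed by $N_GK$, we also have $\lambda^{-1}(1)=\{1\}$.

Suppose that $V^K\neq0$. By (4), the source of $\lambda$ is the localisation of the commutative monoid $\pi_0A^K$ at the submonoid
$$\Sigma=\{\operatorname{res}^G_K(r\cdot1):r\in\pi_G\},$$
and $\lambda$ is a homomorphism to a group. The two properties of $\lambda$ force $\Sigma^{-1}\pi_0A^K$ to be a group. So every element of $\pi_0A^K$ divides an element of $\Sigma$, which proves (c).

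**The condition on $V$ is sufficient.** This is a geometric version of Hilman's double coset argument. Let $K=G_x$ with $x\in N$, and let $a\in\pi_0A^K$. Condition (c) does not involve $T$, so we may enlarge $T$ to contain $Gx$.

Let $r\in\pi_G$ be supported on $Gx$, with value $a$ at $x$. Its restriction to $\pi_K$ has the form $a_xr'$. Hence
$$\operatorname{res}^G_K(r\cdot1)=a\,(r'\cdot1),$$
and (c) holds.

**The condition on $V$ is necessary.** Suppose that $V^K\ne0$, but that $K$ is not the stabiliser of a nonzero vector. Then $K\neq G$, so $K$ is not the stabiliser of any vector of $V$. The same holds for $V\oplus V$, because the stabiliser of $(v,w)$ equals that of $v+tw$ for all but finitely many $t\in\mathbb R$.

Let $A$ be the free $E_{V\oplus V}$-algebra on $G/K$, regarded as an $E_V$-algebra. It satisfies (Z), since $A^L$ is an $E_{2\dim V^L}$-space. Its points are finite configurations in $V\oplus V$ labelled by $G/K$. Counting the $K$-fixed points of a configuration gives a homomorphism
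$$n\colon\pi_0A^K\longrightarrow(\mathbb N,+).$$
It takes the value $1$ on the class $a$ of the origin labelled by $eK$.

In a $G$-invariant labelled configuration, the stabiliser of each point is subconjugate to $K$. A $K$-fixed point would therefore have stabiliser exactly $K$, which is impossible. So $n$ vanishes on the image of $\pi_0A^G$. Hence $a$ divides no element of that image, and (c) fails. This completes the proof of Theorem C. ∎

**Proof of Corollary D.** Regard $M$ as an $E_V$-algebra through the map from $E_V$ to the terminal $G$-operad. Condition (Z) holds because each $M^K$ is an $E_\infty$-space. Condition (c) holds because $a$ divides $\operatorname{res}^G_K\operatorname{tr}_K^Ga$, by the double coset formula.

The action $\operatorname{Map}(T,M)\times M\to M$ is the multiplication indexed by the $G$-set $T\sqcup*$. So an element $(a^x)_{[x]\in T/G}$ of $\pi_G$ acts as multiplication by $\prod\operatorname{tr}^G_{G_x}a^x$. Every $K$ with $V^K\ne0$ is contained in some $G_x$ with $x\in T$, and transfers are transitive. These products therefore make up exactly $\Sigma_V$. Now apply Theorem C. ∎

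**Two further consequences.** Suppose that the conditions of Theorem C hold.

1. Applying (a) to induced spectra gives $E^H_\star(\widehat A)\cong\pi_G^{-1}E^H_\star(A)\cong\pi_H^{-1}E^H_\star(A)$ for every $H\le G$ and $\star\in RO(H)$. For Eilenberg–Mac Lane spectra of Mackey functors, this extends Hilman's formula for Bredon homology.
2. By the proof that (c) implies (a), a cofinal sequence in $\pi_G$ is cofinal in every $\pi_H$. Under the commutativity hypothesis of Theorem B(2), its telescope is therefore a single $G$-space $A_\infty$ with a $G$-map $A_\infty\to\Omega^VB^VA$ that is acyclic on every fixed-point space.

## References

[CW] S. R. Costenoble and S. Waner, *Fixed set systems of equivariant infinite loop spaces*, Trans. Amer. Math. Soc. 326 (1991).

[GM] B. J. Guillou and J. P. May, *Equivariant iterated loop space theory and permutative G-categories*, Algebr. Geom. Topol. 17 (2017), 3259–3339.

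[Ha] H. Hauschild, *Äquivariante Konfigurationsräume und Abbildungsräume*, in Lecture Notes in Math. 788, Springer, 1980.

[Hi] K. Hilman, *An equivariant generalisation of McDuff–Segal's group-completion theorem*, Int. Math. Res. Not., doi:10.1093/imrn/rnad278; arXiv:2301.10396.

[HKZ] A. Horev, I. Klang and F. Zou, with an appendix by J. Hahn and D. Wilson, *Equivariant nonabelian Poincaré duality and equivariant factorization homology of Thom spectra*, arXiv:2006.13348.

[Ho] A. Horev, *Genuine equivariant factorization homology*, arXiv:1910.07226.

[J] B. Juran, *A genuine equivariant recognition principle for finite groups*, arXiv:2508.04421.

[L] J. Lurie, *Higher Algebra*, 2017.

[LMS] L. G. Lewis, J. P. May and M. Steinberger, *Equivariant stable homotopy theory*, Lecture Notes in Math. 1213, Springer, 1986.

[Mc] D. McDuff, *On the classifying spaces of discrete monoids*, Topology 18 (1979).

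[Mi] J. Miller, *Nonabelian Poincaré duality after stabilizing*, Trans. Amer. Math. Soc. 367 (2015); arXiv:1209.2773.

[Mo] K. J. Moi, *Equivariant loops on classifying spaces*, Algebr. Geom. Topol. 20 (2020); arXiv:1303.4528.

[MS] D. McDuff and G. Segal, *Homology fibrations and the "group-completion" theorem*, Invent. Math. 31 (1976), 279–284.

[RS] C. Rourke and B. Sanderson, *Equivariant configuration spaces*, J. London Math. Soc. 62 (2000).

[RW] O. Randal-Williams, *"Group-completion", local coefficient systems and perfection*, Q. J. Math. 64 (2013).

[Z] F. Zou, *A geometric approach to equivariant factorization homology and nonabelian Poincaré duality*, arXiv:2008.08234.
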